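\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
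\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Fell}{\mathcal{F}ell}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Dixmier--Douady theory with varying fibers]{A Dixmier--Douady theory for fields with varying strongly self-absorbing fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat and Pennig classified the locally trivial fields with fiber $A\otimes\K$, for $A$ strongly self-absorbing, by a generalized cohomology group. We allow $A$ to vary from point to point. Over a finite dimensional compact metrizable space, the fields which satisfy Fell's condition are classified by a semicontinuous function recording the fibers and by a class in the cohomology of a sheaf of spectra. All values of this invariant occur. Over a base of any dimension, the cohomology group consists exactly of the fields which are invertible for the tensor product. We also prove a converse: a separable unital self-absorbing C*-algebra whose Fell fields form groups must be strongly self-absorbing. None of the main results assumes the UCT.
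\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A separable C*-algebra with Hausdorff primitive spectrum is a continuous field of simple C*-algebras, and its fibers need not be isomorphic to each other. The cohomological classification theorems for such fields, however, fix a single fiber. The prototype is the theorem of Dixmier and Douady \cite{DD}, which classifies the locally trivial fields of compact operators $\K$ over $X$ by $\check H^3(X,\Z)$. Dadarlat and Pennig extended it to the fibers $A\otimes\K$, where $A$ is strongly self-absorbing in the sense of Toms and Winter \cite{TW}. Their two main results are as follows.

\begin{theorem}[{\cite[Thm.~A]{DP}}]\label{thm:DPA}
Over a compact metrizable space $X$, the tensor product makes the isomorphism classes of locally trivial fields with fiber $A\otimes\K$ into a group. It is the group $E^1_A(X)$ of a connective cohomology theory $E^*_A$.
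\end{theorem}

\begin{theorem}[{\cite[Thm.~B]{DP}}]\label{thm:DPB}
If $\dim X<\infty$, then local triviality of a separable continuous field with fibers $A\otimes\K$ is equivalent to Fell's condition.
\end{theorem}

Here a field $B$ satisfies \emph{Fell's condition} if every point has a closed neighborhood $V$ with a projection $q\in B(V)$ whose values $q(v)$ are nonzero and have invertible $K_0$-classes.

The theory has since been related to the units of $K$-theory \cite{DPunits}, its groups and their torsion have been computed \cite{DMP,DPBrauer}, and it has graded and equivariant versions \cite{DPgraded,EP,Kamikawa}. These works concern locally trivial fields. But Fell's condition also makes sense when $A$ depends on the point, and such fields are considered in \cite[Sec.~4]{DP}. Under the UCT they are given rational characteristic classes, which determine them after tensoring with $\OO_\infty\otimes M_\Q$ \cite[Cor.~4.11]{DP}. In this article we classify the fields themselves. We also determine the exact scope of the resulting theory.

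The role of $A$ is taken over by a \emph{strongly self-absorbing field}. This is a unital field $\cA$ for which the map $\cA\to\cA\otimes_X\cA$, $a\mapsto a\otimes1$, is carried to an isomorphism by a path of unitaries (Definition~\ref{def:ssa}). The trivial fields $C(X)\otimes A$ are examples. A \emph{form} of $\cA\otimes\K$ is a $C(X)$-algebra which is locally isomorphic to $\cA\otimes\K$, and $\Bun_X(\cA\otimes\K)$ is the set of isomorphism classes of forms. A separable $C(X)$-algebra $B$ is \emph{$\cA$-invertible} if
\[
B\otimes_X\cA\otimes\K\cong B\qquad\text{and}\qquad B\otimes_XB'\cong\cA\otimes\K
\]
for some separable $C(X)$-algebra $B'$.

\vskip 8pt
\noindent{\bf Theorem A}. \emph{Let $\cA$ be a strongly self-absorbing field over a compact metrizable space $X$ of arbitrary dimension.}
\begin{itemize}
\item[(a)] \emph{$\Bun_X(\cA\otimes\K)$ is an abelian group under the tensor product. It is isomorphic to the first cohomology group $E^1_\cA(X)$ of a connective sheaf of spectra, whose stalk at $x$ represents $E^*_{\cA(x)}$.}
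\item[(b)] \emph{A separable $C(X)$-algebra whose fibers are stabilized strongly self-absorbing C*-algebras is a form of $\cA\otimes\K$ if and only if it is $\cA$-invertible.}
\end{itemize}
\vskip 6pt

For $\cA=C(X)\otimes A$ the group in (a) is that of Theorem~\ref{thm:DPA}. Part (b) is then a criterion for local triviality which, unlike Theorem~\ref{thm:DPB}, holds in every dimension. It yields the group of all invertible $C(X)$-algebras, with no assumption on their fibers (Corollary~\ref{cor:Brauer}).

Let $\cS$ be the set of isomorphism classes of strongly self-absorbing C*-algebras, including $\C$. A field has \emph{type} $\nu\colon X\to\cS$ if its fibers are $\nu(x)$ or, in the stable case, $\nu(x)\otimes\K$. We call $\nu$ \emph{semicontinuous} if, whenever $x_j\to x$, the algebra $\nu(x)$ embeds unitally into $\prod_j\nu(x_j)/\bigoplus_j\nu(x_j)$. If the values of $\nu$ satisfy the UCT, this means that the set where $\nu$ absorbs $P$ is open for each of $P=\ZZ$, $M_{\ell^\infty}$, $\OO_\infty$, $\OO_2$.

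\vskip 8pt
\noindent{\bf Theorem B}. \emph{Let $X$ be a compact metrizable space of finite covering dimension.}
\begin{itemize}
\item[(a)] \emph{The type of a separable unital continuous field of strongly self-absorbing C*-algebras over $X$ is semicontinuous. Every semicontinuous function $\nu$ is the type of such a field $\cA_\nu$, which is unique up to isomorphism and strongly self-absorbing.}
\item[(b)] \emph{The isomorphism classes of separable continuous fields of stabilized strongly self-absorbing C*-algebras over $X$ which satisfy Fell's condition correspond bijectively to the pairs $(\nu,\delta)$, where $\nu\colon X\to\cS$ is semicontinuous and $\delta\in E^1_{\cA_\nu}(X)$. For fixed $\nu$, the tensor product corresponds to addition.}
\end{itemize}
\vskip 6pt

Elementary, stably finite and purely infinite fibers may occur in the same field. The groups are computed by a spectral sequence (Corollary~\ref{cor:ss}), and they can be nonzero over contractible spaces. For instance, over the five-dimensional ball there are infinitely many Fell fields with fiber $\K$ on the boundary and $\ZZ\otimes\K$ in the interior. All of them become trivial after tensoring with $\ZZ$, so that parametrized $KK$-theory does not distinguish them.

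For constant $\nu$, Theorem B(a) is the trivialization theorem of Dadarlat and Winter \cite{DW}, which builds on \cite{HRW}. For purely infinite fibers, its uniqueness assertion also follows from Dadarlat's theorem on fiberwise $KK$-equivalences \cite{Dad} and Kirchberg's classification \cite{Kirchberg}. The examples in \cite{DD,HRW,Dad} show that the hypothesis on the dimension cannot simply be omitted from Theorem B.

It is observed in \cite{DP} that a self-absorbing algebra, one with $A\otimes A\cong A$, need not give rise to a group. Our last result identifies those which do. For a separable unital C*-algebra $A$, let $\Fell_X(A)$ be the set of isomorphism classes of separable continuous fields $B$ over $X$ with fibers $A\otimes\K$ which locally contain a projection $q$ such that each $q(v)$ is full and $q(v)B(v)q(v)\cong A$. For strongly self-absorbing $A$ this is Fell's condition.

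\vskip 8pt
\noindent{\bf Theorem C}. \emph{Let $A\neq0$ be a separable unital C*-algebra with $A\otimes_{\min}A\cong A$. The following are equivalent.}
\begin{itemize}
\item[(i)] \emph{$A$ is strongly self-absorbing.}
\item[(ii)] \emph{The fiberwise minimal tensor product is a group law on $\Fell_X(A)$ for every finite dimensional compact metrizable space $X$.}
\item[(iii)] \emph{It is a group law for $X=[0,1]$ and $X=\RP$.}
\item[(iv)] \emph{Every separable unital continuous field with fibers $A$ over $[0,1]$ or $\RP$ is trivial.}
\end{itemize}
\vskip 6pt

Neither simplicity nor nuclearity is assumed. The closest earlier result is \cite[Thm.~1.3]{Dad}, which shows that automatic triviality characterizes the strongly self-absorbing algebras among the unital Kirchberg algebras satisfying the UCT. One step in the proof of Theorem C uses the recent preprint \cite{OAI}. Theorems A and B do not depend on it.

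We leave two questions open. We do not classify the fields which fail Fell's condition; in the stably finite UCT case they belong to no group at all (Corollary~\ref{cor:regular}). Nor do we know whether a strongly self-absorbing field over an infinite dimensional space is determined by its type.

\section{Unital fields of strongly self-absorbing algebras}

\subsection{Preliminaries}
Throughout, $X$ is compact and metrizable, $C(X)$-algebras are separable, and maps between them are $C(X)$-linear. We write $B(V)$ for the restriction of $B$ to a closed set $V$. The functions $x\mapsto\|b(x)\|$ are upper semicontinuous, and $B(x)$ is the inductive limit of the $B(V)$ over the closed neighborhoods of $x$. Hence projections in $B(x)$, and Murray--von Neumann equivalences $\sim$ between them, lift to some $B(V)$. A unital $C(X)$-algebra with nonzero simple fibers is automatically continuous \cite{DW}.

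Except in Section~\ref{sec:converse}, $\otimes$ is the maximal tensor product. The balanced product $B\otimes_XB'$ is the restriction of $B\otimes B'$ to the diagonal, and its fibers are $B(x)\otimes B'(x)$.

Let $e\in\K$ be a rank one projection. We use Brown's theorem \cite{Brown} in the following form. If $q$ is a full projection in a stable $C(X)$-algebra $B$, there is an isomorphism $qBq\otimes\K\to B$ taking $q\otimes e$ to a projection equivalent to $q$. It comes from an isomorphism of Hilbert modules $(qB)^\infty\cong B$ and is therefore $C(X)$-linear.

A separable unital C*-algebra $A$ is strongly self-absorbing if $\iota\colon A\to A\otimes_{\min} A$, $\iota(a)=a\otimes1$, is approximately unitarily equivalent to an isomorphism. We need the following known facts.

\begin{theorem}\label{thm:known}
Let $A$ be strongly self-absorbing.
\begin{itemize}
\item[(a)] $A$ is simple and nuclear, $A\cong A^{\otimes\infty}$, and the maps $a\mapsto a\otimes1$ and $a\mapsto1\otimes a$ are approximately unitarily equivalent \cite{TW}. If $A\neq\C$, then $A\cong A\otimes\ZZ$ \cite{Winter}.
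\item[(b)] There is a continuous path of unitaries $(u_t)_{t\geq0}$ in $A\otimes A$ with $u_0=1$ such that $\Ad(u_t)\circ\iota$ converges pointwise to an isomorphism \cite[Thm.~2.2]{DWKK}, \cite{Winter}.
\item[(c)] A separable unital C*-algebra absorbs $A$ if its central sequence algebra contains $A$ unitally. Absorption passes to hereditary subalgebras \cite[Thm.~2.2, Cor.~3.1]{TW}.
\item[(d)] For a nonzero projection $q\in A\otimes\K$, one has $q(A\otimes\K)q\cong A$ if and only if $[q]$ is invertible in the ring $K_0(A)$. If $A\neq\C$, evaluation at $1\otimes e$ identifies $\pi_0\Aut(A\otimes\K)$ with the group $K_0(A)^\times_+$ of such classes, and $\pi_j\Aut(A\otimes\K)$ with $K_j(A)$ for $j\geq1$ \cite[2.14, 2.18, 2.22]{DP}.
\end{itemize}
\end{theorem}

Shifting $A^{\otimes\infty}$ into distant tensor factors gives, for each compact set $F\subset A$ and $\ep>0$, a unital endomorphism $\rho$ with
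\begin{equation}\label{eq:shift}
\|[\rho(b),a]\|\leq\ep\|b\|\qquad(a\in F,\ b\in A).
\end{equation}
Two algebras which absorb each other are isomorphic. By (c) and \eqref{eq:shift}, two strongly self-absorbing algebras are therefore isomorphic if each embeds unitally into the sequence algebra of the other. They are also isomorphic if they are stably isomorphic, so the type of a stable field is well defined.

\begin{definition}\label{def:ssa}
A unital injective map $\varphi\colon B\to C$ of $C(X)$-algebras is an \emph{asymptotic isomorphism} if there is a continuous path of unitaries $(u_t)_{t\geq0}$ in $C$ with $u_0=1$ such that $\Ad(u_t)\circ\varphi$ converges pointwise to an isomorphism. A unital $C(X)$-algebra $\cA$ with nonzero fibers is a \emph{strongly self-absorbing field} if $\iota\colon\cA\to\cA\otimes_X\cA$ is an asymptotic isomorphism.
\end{definition}

This property passes to restrictions and pullbacks. In particular the fibers of $\cA$ are strongly self-absorbing.

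\begin{lemma}\label{lem:power}
Let $\cA$ be a unital $C(X)$-algebra. If $\iota\colon\cA\to\cA\otimes_X\cA$ is a pointwise limit of isomorphisms, then $\cA$ is isomorphic to its infinite tensor power over $X$. The same holds for the minimal tensor powers of a single unital separable C*-algebra.
\end{lemma}

\begin{proof}
Each connecting map $\id\otimes\iota\colon\cA^{\otimes n}\to\cA^{\otimes(n+1)}$ is a limit of isomorphisms. Replace these maps successively by isomorphisms which are $2^{-n}$-close to them on sufficiently large finite sets. The identity maps then form an approximate intertwining of the two inductive systems, so their limits are isomorphic \cite[Sec.~2.3]{RordamBook}.
\end{proof}

\subsection{Uniqueness of fields with given fibers}
The next lemma is the path version of the one-sided intertwining argument \cite[Prop.~2.3.5]{RordamBook}.

\begin{lemma}\label{lem:criterion}
A unital injective map $\varphi\colon B\to C$ is an asymptotic isomorphism if and only if, for all compact sets $F\subset B$, $G\subset C$ and all $\ep>0$, there is a path of unitaries $(w_s)_{s\in[0,1]}$ in $C$ with $w_0=1$ and
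\[
\|[w_s,\varphi(b)]\|<\ep,\qquad\dist(w_1^*cw_1,\varphi(B))<\ep\qquad(b\in F,\ c\in G,\ s\in[0,1]).
\]
\end{lemma}

\begin{proof}
Suppose that $\Ad(u_t)\circ\varphi$ converges to an isomorphism $\psi$. For large $T$, all the unitaries $u_T^*u_t$ with $t\geq T$ commute with $\varphi(F)$ up to $\ep$. As $t\to\infty$, the element $u_t^*u_Tcu_T^*u_t$ converges to $\varphi(\psi^{-1}(u_Tcu_T^*))$, uniformly for $c\in G$. A long segment of the path $u_T^*u_t$ is as required.

Conversely, let $(b_i)$ and $(c_i)$ be dense sequences in $B$ and $C$, and put $W_0=1$. At step $k$, choose a path $w^k$ for $\ep=2^{-k}$ and
\[
F=\{b_i:i\leq k\}\cup\{b_{ij}:i\leq j<k\},\qquad G=\{W_{k-1}^*c_iW_{k-1}:i\leq k\}.
\]
Set $W_k=W_{k-1}w^k_1$, and choose $b_{ik}\in B$ with $\|W_k^*c_iW_k-\varphi(b_{ik})\|<2^{-k}$ for $i\leq k$. With $u_{k-1+s}=W_{k-1}w^k_s$, the maps $\Ad(u_t)\circ\varphi$ converge pointwise to an injective map $\psi$. It is onto because $\|\psi(b_{ik})-c_i\|\leq2^{1-k}$.
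\end{proof}

\begin{proposition}\label{prop:fiberwise}
Let $\dim X<\infty$ and let $\varphi\colon B\to C$ be a unital map of $C(X)$-algebras. If each $\varphi_x$ is an asymptotic isomorphism, then so is $\varphi$.
\end{proposition}

\begin{proof}
The map $\varphi$ is injective, since it is so on each fiber. Let $n=\dim X$, and fix compact sets $F_0\subset B$, $G_0\subset C$ and $\ep>0$. We carry out the following construction for $k=0,\dots,n$.

At each point $x$, apply Lemma~\ref{lem:criterion} to $\varphi_x$, $F_k(x)$ and $G_k(x)$, and lift the resulting path to a path of unitaries in $C$ starting at $1$. By upper semicontinuity and compactness, we obtain a finite open cover $\mathcal U_k$ of $X$ and, for each $U\in\mathcal U_k$, a path $w=w^{k,U}$ with $w_0=1$ and a finite set $F^{k,U}\subset B$ such that
\begin{equation}\label{eq:local}
\|[w_s,\varphi(b)](y)\|<\ep,\qquad\dist\big((w_1^*cw_1)(y),\,\varphi(F^{k,U})(y)\big)<\ep
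\end{equation}
for all $y\in U$, $s\in[0,1]$, $b\in F_k$ and $c\in G_k$. Define compact sets
\begin{align*}
F_{k+1}&=F_k\cup\textstyle\bigcup_UF^{k,U},\\
G_{k+1}&=\{(w^{k,U}_s)^*\,c\,w^{k,U}_s:\ c\in G_k,\ U\in\mathcal U_k,\ s\in[0,1]\}\supset G_k.
\end{align*}
Since $G_{k+1}$ accounts for all values of $s$, we can choose cut-off functions after the construction is complete.

The covers $\mathcal U_0,\dots,\mathcal U_n$ have a common finite open refinement $\mathcal V_0\cup\dots\cup\mathcal V_n$ in which each $\mathcal V_k$ consists of disjoint sets \cite[Lemma~3.2]{BK}. For $V\in\mathcal V_k$, choose $U\in\mathcal U_k$ containing $V$ and write $w^V=w^{k,U}$. Choose continuous functions $f_V\colon X\to[0,1]$ supported in $V$ such that the sets $f_V^{-1}(1)$ cover $X$. Define paths of unitaries $W_k(s)\in C$ by
\[
W_k(s)(y)=\begin{cases}w^V_{sf_V(y)}(y)&\text{if }y\in V\in\mathcal V_k,\\1&\text{otherwise,}\end{cases}
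\]
and let $W(s)=W_0(s)\cdots W_n(s)$. Then $W(0)=1$, and \eqref{eq:local} gives $\|[W(s),\varphi(b)]\|\leq(n+1)\ep$ for $b\in F_0$.

Let $c\in G_0$ and $y\in X$, and choose $k$ and $V\in\mathcal V_k$ with $f_V(y)=1$. Conjugate $c(y)$ successively by $W_0(1)^*,\dots,W_n(1)^*$. The first $k$ conjugations produce an element of $G_k(y)$. By \eqref{eq:local}, the next one brings it within $\ep$ of $\varphi(b)(y)$ for some $b\in F_{k+1}$. Each of the remaining ones moves $\varphi(b)(y)$ by less than $\ep$. Hence $W(1)^*cW(1)$ is at distance less than $(n+1)\ep$ from $\varphi(B)$ in every fiber. As $\varphi(B)$ is a $C(X)$-module, a partition of unity gives the same bound globally. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\dim X<\infty$ and let $\cA$, $\cA'$ be unital fields of the same type $\nu\colon X\to\cS$. Then $\cA$ is strongly self-absorbing and $\cA\cong\cA'$.
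\end{corollary}

\begin{proof}
By Theorem~\ref{thm:known}(b), Proposition~\ref{prop:fiberwise} applies to both of the inclusions $\cA\to\cA\otimes_X\cA'\leftarrow\cA'$. This gives the isomorphism. For the first assertion take $\cA'=\cA$.
\end{proof}

\subsection{Existence of fields with given fibers}
Without the UCT there is no list of the algebras in $\cS$ from which to build models. We use instead Michael's finite dimensional selection theorem.

\begin{theorem}[{\cite[Thm.~1.2]{Michael}}]\label{thm:Michael}
Let $\dim X<\infty$, let $Y$ be completely metrizable, and let $(Y_x)_{x\in X}$ be nonempty closed subsets of $Y$. Suppose that:
\begin{itemize}
\item[(1)] the set $\{x:Y_x\cap O\neq\emptyset\}$ is open for every open $O\subset Y$;
\item[(2)] every map $S^m\to Y_x$, $m\geq0$, is null-homotopic;
\item[(3)] for every $m\geq0$, every $y\in\bigcup_xY_x$ and every neighborhood $O$ of $y$, there is a neighborhood $O'$ of $y$ such that, for all $x$, every map $S^m\to O'\cap Y_x$ is null-homotopic in $O\cap Y_x$.
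\end{itemize}
Then there is a continuous map $f\colon X\to Y$ with $f(x)\in Y_x$ for all $x$.
\end{theorem}

\begin{theorem}\label{thm:exist}
If $\dim X<\infty$, every semicontinuous function $\nu\colon X\to\cS$ is the type of a separable unital continuous field.
\end{theorem}

\begin{proof}
We parametrize C*-algebras by seminorms, as in \cite{FTT}. Let $\mathcal F$ be the universal unital C*-algebra generated by contractions $g_1,g_2,\dots$. Let $\Gamma$ be the compact metrizable space of C*-seminorms $\gamma$ on $\mathcal F$ with $\gamma(1)=1$, under pointwise convergence. Write $A_\gamma$ for the quotient defined by $\gamma$, and put $\Gamma(A)=\{\gamma:A_\gamma\cong A\}$. A \emph{marking} of $A$ is a sequence $a=(a_i)$ of contractions which generates $A$ as a unital C*-algebra. It defines a point $\gamma_a\in\Gamma(A)$.

A continuous map $z\mapsto\gamma(z)$ from a compact metrizable space $Z$ to $\Gamma$ defines a quotient of $C(Z,\mathcal F)$ which is a continuous field with fibers $A_{\gamma(z)}$. It therefore suffices to apply Theorem~\ref{thm:Michael} to
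\[
Y_x=\{x\}\times\Gamma(\nu(x)),\qquad Y=\textstyle\bigcup_xY_x\subset X\times\Gamma.
\]
The sets $Y_x$ are nonempty and closed in $Y$.

\emph{Step 1: condition (1).} Suppose that $\theta\colon A\to\prod A_j/\bigoplus A_j$ is unital and remains injective on passing to any subsequence. Given a marking $a$ of $A$, lift each $\theta(a_i)$ to a sequence of contractions $(a^j_i)_j$. After changing the entries with $i>j$, each $a^j$ is a marking of $A_j$, and $\gamma_{a^j}\to\gamma_a$. This applies to $A=\nu(x)$ and $A_j=\nu(x_j)$ when $x_j\to x$, since $A$ is simple. It also applies to $A=A_\gamma$ and $A_j=A_{\gamma_j}$ when $\gamma_j\to\gamma$. Hence, for every open $O\subset\Gamma$, the sets
\[
O^\nu=\{x:\Gamma(\nu(x))\cap O\neq\emptyset\},\qquad O^*=\{\gamma:\Gamma(A_\gamma)\cap O\neq\emptyset\}
\]
are open. The openness of the $O^\nu$ gives (1).

\emph{Step 2: $Y$ is a $G_\delta$ subset of $X\times\Gamma$.} We claim that $A_\gamma$ is strongly self-absorbing if and only if for each $k$ there are $u$ in the algebraic tensor product $\mathcal F\odot\mathcal F$ and $b_1,\dots,b_k\in\mathcal F$ such that the elements
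\[
u^*u-1,\quad uu^*-1,\quad[u,g_i\otimes1],\quad(1\otimes g_i)u-u(b_i\otimes1)\qquad(i\leq k)
\]
have norm less than $1/k$ in $A_\gamma\otimes_{\max}A_\gamma$. Necessity follows from Theorem~\ref{thm:known}(b) and Lemma~\ref{lem:criterion}. Conversely, polar decomposition gives unitaries $u_k\in A_\gamma\otimes_{\min}A_\gamma$ which asymptotically commute with $A_\gamma\otimes1$. The elements $c$ with $\dist(u_k^*cu_k,A_\gamma\otimes1)\to0$ form a C*-subalgebra containing all the generators. So $\iota$ is approximately unitarily equivalent to an isomorphism, by \cite[Prop.~2.3.5]{RordamBook}.

The maximal norm of a fixed element of $\mathcal F\odot\mathcal F$ is upper semicontinuous in $\gamma$. Indeed, if $\gamma_j\to\gamma$, then $A_\gamma$ has two commuting canonical maps to
\[
\textstyle\prod_j(A_{\gamma_j}\otimes_{\max}A_{\gamma_j})\big/\bigoplus_j(A_{\gamma_j}\otimes_{\max}A_{\gamma_j}).
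\]
Thus the $\gamma$ with $A_\gamma$ strongly self-absorbing form a $G_\delta$ set.

If $\Gamma(A)$ and $\Gamma(A')$ have the same closure, then each of $A$, $A'$ embeds unitally into the sequence algebra of the other. For strongly self-absorbing algebras this forces $A\cong A'$, as noted after \eqref{eq:shift}; compare \cite{FHRT}. Hence $(x,\gamma)\in Y$ if and only if $A_\gamma$ is strongly self-absorbing and
\[
x\in O^\nu\iff\gamma\in O^*
\]
for every $O$ in a countable base of $\Gamma$. Each of these equivalences defines the union of an open set and a closed set. So $Y$ is a $G_\delta$ set, and in particular it is completely metrizable.

\emph{Step 3: condition (2).} Let $A=\nu(x)$. A map $f\colon S^m\to\Gamma(A)$ defines a field of constant type, which is trivial by Corollary~\ref{cor:unique}. Hence $f(s)=\gamma_{a(s)}$ for a continuous family of markings $a(s)$ of $A$. Fix $N\geq1$, a marking $b$, and a sequence $(d_i)$ of contractions all of whose tails are dense in the unit ball of $A$. For $0\leq r\leq1$ put $\lambda_i(r)=\min\{1,(i-N)_+(1-r)\}$ and
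\begin{equation}\label{eq:fill}
\tilde a_i(rs)=(1-\lambda_i(r))\big(ra_i(s)+(1-r)b_i\big)+\lambda_i(r)d_i .
\end{equation}
This extends $a$ continuously to the ball. For $r<1$ we have $\tilde a_i(rs)=d_i$ for large $i$, so $\tilde a(rs)$ is a marking. Thus $f$ is null-homotopic in $\Gamma(A)$.

\emph{Step 4: condition (3).} Let $(x,\gamma)\in Y$, let $x_j\to x$, and put $A_j=\nu(x_j)$. Let $f_j\colon S^m\to\Gamma(A_j)$ converge uniformly to $\gamma$. It suffices to extend the $f_j$ to maps from the ball to $\Gamma(A_j)$ which still converge uniformly to $\gamma$.

Lift $f_j$ to a family of markings $a^j$ as in Step 3, and let $b^j$ be its value at a base point. The formulas $\alpha(g_i)=(a^j_i)_j$ and $\beta(g_i)=(b^j_i)_j$ define unital $*$-homomorphisms
\[
\alpha,\beta\colon A_\gamma\to\textstyle\prod_jC(S^m,A_j)\big/\bigoplus_jC(S^m,A_j).
\]
Choose endomorphisms $\rho_j$ of $A_j$ as in \eqref{eq:shift}, for $\ep=1/j$ and the compact set $\{a^j_i(s):i\leq j,\ s\in S^m\}$. Then $\beta'=(\rho_j)_j\circ\beta$ commutes with both $\alpha$ and $\beta$. By Theorem~\ref{thm:known}(a), two commuting unital $*$-homomorphisms defined on $A_\gamma$ are approximately unitarily equivalent. It follows that $\alpha$ and $\beta$ are approximately unitarily equivalent.

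A diagonal argument now gives unitaries $u_j\in C(S^m,A_j)$ with $\|u_ja^j_iu_j^*-b^j_i\|\to0$ for each $i$. The family $u_ja^ju_j^*$ is again a lift of $f_j$. Apply \eqref{eq:fill} to it, with $b=b^j$ and $N=j$. For each $i$, the extensions satisfy $\|\tilde a^j_i-b^j_i\|\to0$ uniformly on the ball. Since $\gamma_{b^j}\to\gamma$, the associated seminorms converge uniformly to $\gamma$.
\end{proof}

\begin{remark}\label{rem:models}
For the known algebras there are explicit models over any $X$. If $U\subset X$ is open and $P$ is strongly self-absorbing, let
\[
P_U=\{f\in C(X,P):f(x)\in\C1\text{ for }x\notin U\}.
\]
This is a pullback of the field $P_{(0,1]}$ over $[0,1]$, so it is strongly self-absorbing. By Lemma~\ref{lem:criterion}, so are countable tensor products of such fields.

Let $P$ run through $\ZZ$, $\OO_\infty$, $\OO_2$ and the $M_{\ell^\infty}$ with $\ell$ prime, and let $U_P$ be the set where $\nu$ absorbs $P$. If $\nu$ is semicontinuous, then $U_P$ is open. This follows from Theorem~\ref{thm:known}(a),(c), because noncommutativity and unital copies of $\OO_\infty$, $\OO_2$, $M_\ell$ lift from $\prod A_j/\bigoplus A_j$. Every strongly self-absorbing algebra satisfying the UCT is the tensor product of the $P$ which it absorbs \cite{TWW}. So if $\nu$ takes such values and the $U_P$ are open, then $\bigotimes_PP_{U_P}$ has type $\nu$.
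\end{remark}

\section{The infinite loop structure on the sheaf of forms}

In this section $X$ has arbitrary dimension and $\cA$ is a strongly self-absorbing field over $X$. We put $D=\cA\otimes\K$ and $p=1\otimes e$. For open $U\subset X$ we write $D_U=C_0(U)D$. Automorphisms are $C(X)$-linear, and spaces of maps carry the point-norm topology.

\subsection{The topology of the automorphism group}
The map $\K\to\K\otimes\K$, $k\mapsto k\otimes e$, is the endpoint of a path of isomorphisms sending $e$ to $e\otimes e$; see the proof of \cite[Thm.~2.5]{DP}. Together with Definition~\ref{def:ssa}, this gives a continuous path
\[
\psi_t\colon D\to D\otimes_XD\quad(0\leq t\leq1),\qquad\psi_0(d)=d\otimes p,\qquad\psi_t(p)=p\otimes p,
\]
in which $\psi_t$ is an isomorphism for $t>0$. The following lemma adapts \cite[2.2, 2.5, 2.8]{DP}.

\begin{lemma}\label{lem:aut}
\begin{itemize}
\item[(a)] For open $U\subset X$, the maps $\alpha\mapsto\alpha\otimes\id$ and $\alpha\mapsto\id\otimes\alpha$ are homotopy equivalences $\Aut(D_U)\to\Aut(D_U\otimes_XD_U)$.
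\item[(b)] For closed $V\subset X$, the map $\alpha\mapsto\alpha(p)$ is a weak homotopy equivalence from $\Aut(D(V))$ onto a union of components of the space of projections in $D(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $H_t(\alpha)=\psi_t^{-1}\circ(\alpha\otimes\id)\circ\psi_t$ for $t>0$, and $H_0(\alpha)=\alpha$. This is continuous at $t=0$, because
\[
\|H_t(\alpha')(d)-\alpha(d)\|\leq\|(\psi_t-\psi_0)(d)\|+\|\alpha'(d)-\alpha(d)\|+\|(\psi_t-\psi_0)(\alpha(d))\|.
\]
So $H_1$ is homotopic to the identity, which settles the first map. The second is conjugate to the first by the flip.

(b) The stabilizer $G$ of $p$ is invariant under $H_t$. For $\alpha\in G$ put $H'_t(\alpha)=\psi_t^{-1}\circ(\id\otimes\alpha)\circ\psi_t$. Then $\|H'_t(\alpha)(d)-d\|\leq2\|(\psi_t-\psi_0)(d)\|$, so $H_1'\colon G\to G$ is null-homotopic. The maps $H_1$ and $H_1'$ differ by conjugation with a fixed element of $G$. Hence $G$ is contractible. Nearby projections are conjugate by unitaries which depend continuously on them, and inner automorphisms are $C(X)$-linear. Therefore $\alpha\mapsto\alpha(p)$ is a locally trivial bundle with fiber $G$ over a union of components.
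\end{proof}

\subsection{Invertible fields}
The next lemma rests on an Eilenberg swindle, which takes the place of any hypothesis on the dimension.

\begin{lemma}\label{lem:swindle}
Let $\mu\colon B\otimes_XB'\to D$ be an isomorphism, and let $q\in B$, $q'\in B'$ be projections with $\mu(q\otimes q')\sim p$. Then there is an isomorphism $\theta\colon D\to B\otimes_XD$ with $\theta(p)\sim q\otimes p$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by $q$. Since $q\otimes q'$ is full, $(B/I)\otimes_XB'=0$. The fibers of $B'$ are nonzero, so those of $B/I$ vanish. Thus $q$ is full.

The corners $F=qBq$ and $F'=q'B'q'$ are unital, and $F\otimes_XF'\cong\cA$. By Lemma~\ref{lem:power},
\[
\cA\cong(F\otimes_XF')^{\otimes\infty}\cong F\otimes_X(F'\otimes_XF)^{\otimes\infty}\cong F\otimes_X\cA .
\]
So $q\otimes p$ is a full projection in the stable algebra $B\otimes_XD$ whose corner is isomorphic to $\cA$. Apply Brown's theorem.
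\end{proof}

\begin{proposition}\label{prop:invertible}
Let $B$ be $\cA$-invertible and suppose that $B(x)\otimes B(x)\cong B(x)$. Then $B(V)\cong D(V)$ for some closed neighborhood $V$ of $x$.
\end{proposition}

\begin{proof}
Choose an isomorphism $\mu\colon B\otimes_XB'\to D$. Replacing $B'$ by $B'\otimes_XD$, we may assume that $B'$ absorbs $D$. Then the classes of $B(x)$ and $B'(x)$ are mutually inverse elements of a group with unit $D(x)$. The first is idempotent, so both algebras are isomorphic to $D(x)$. Identify them with $D(x)$ and put $q'=p(x)$.

The map $b\mapsto\mu_x(b\otimes q')$ is $\mu_x\circ(\psi_0)_x$, which is homotopic to an isomorphism. Hence $\mu_x(q\otimes q')\sim p(x)$ for some projection $q\in B(x)$. Lift $q$, $q'$ and this equivalence to a closed neighborhood $V$ of $x$. By Lemma~\ref{lem:swindle}, $D(V)\cong(B\otimes_XD)(V)\cong B(V)$.
\end{proof}

\begin{proposition}\label{prop:stalk}
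For $x\in X$ and $j\geq0$, restriction is an isomorphism
\[
\varinjlim_V\pi_j\Aut(D(V))\to\pi_j\Aut(D(x)),
\]
where $V$ runs through the closed neighborhoods of $x$.
\end{proposition}

\begin{proof}
The homotopy groups and the set of components of the space of projections commute with inductive limits of C*-algebras. In view of Lemma~\ref{lem:aut}(b), only surjectivity for $j=0$ needs proof.

Let $\alpha\in\Aut(D(x))$, put $q=\alpha(p(x))$, and let $\mu=\psi_1^{-1}$. The map $b\mapsto\mu_x(q\otimes b)$ is homotopic to an isomorphism, so $\mu_x(q\otimes q')\sim p(x)$ for some $q'$. Lift these data to some $V$, and let $\theta$ be given by Lemma~\ref{lem:swindle} with $B=B'=D(V)$. Then $\theta(p)\sim\psi_0(q)\sim\psi_1(q)$. So the automorphism $\mu\circ\theta$ of $D(V)$ sends $p$ to a projection equivalent to $q$. Equivalent projections in a stable algebra are homotopic. By Lemma~\ref{lem:aut}(b), $(\mu\circ\theta)_x$ is homotopic to $\alpha$.
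\end{proof}

\subsection{The sheaf of spectra}
Since $D$ need not be locally trivial, its forms have no fixed structure group. We replace the classifying space of \cite{DP} by a sheaf of spaces in the sense of \cite{HTT}.

For open $U\subset X$, consider the groupoid of $C_0(U)$-algebras which are locally isomorphic to $D_U$, with the point-norm topology on its sets of isomorphisms. Let $\cP(U)$ be the associated space. Its components are the isomorphism classes, and its loop space at $B$ is weakly equivalent to $\Aut(B)$. Since $D\otimes_XD\cong D$, the tensor product makes $\cP$ a presheaf of nonunital $E_\infty$-spaces.

\begin{lemma}\label{lem:MV}
For open sets $U_0$ and $U_1$, the space $\cP(U_0\cup U_1)$ is the homotopy pullback of $\cP(U_0)\to\cP(U_0\cap U_1)\leftarrow\cP(U_1)$.
\end{lemma}

\begin{proof}
Put $U=U_0\cup U_1$ and $W=U_0\cap U_1$. Forms over $U_0$ and $U_1$ can be glued along an isomorphism over $W$. So the comparison map is onto on components, and it remains to compare the spaces of isomorphisms between two forms over $U$.

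In the homotopy pullback, such an isomorphism is a triple $(\alpha_0,\alpha_1,h)$. Here $\alpha_i$ is an isomorphism over $U_i$, and $(h_s)$ is a path of isomorphisms over $W$ from $\alpha_0$ to $\alpha_1$. The isomorphisms over $U$ are the triples with constant $h$. Choose a continuous $f\colon U\to[0,1]$ which is $0$ near $U\setminus U_1$ and $1$ near $U\setminus U_0$. For $\lambda\in[0,1]$ put
\[
h^\lambda_s(x)=h_{(1-\lambda)s+\lambda f(x)}(x)\qquad(x\in W).
\]
Then $h^\lambda_0$ extends to $U_0$ by $\alpha_0$, and $h_1^\lambda$ extends to $U_1$ by $\alpha_1$. This is a deformation retraction of the space of triples onto those with constant $h$.
\end{proof}

For closed $Z\subset X$ let $\cP\langle Z\rangle=\varinjlim_{U\supset Z}\cP(U)$. Filtered colimits commute with homotopy pullbacks, so Lemma~\ref{lem:MV} also holds for these spaces and closed sets $Z_0$, $Z_1$. Moreover $\cP\langle\emptyset\rangle$ is a point, and $\cP\langle Z\rangle$ is the colimit of the values on the closed neighborhoods of $Z$. By \cite[Thm.~7.3.4.9]{HTT}, functors on closed sets with these three properties are equivalent to sheaves of spaces on $X$. We denote the resulting sheaf by $\underline\cP$. Its space of global sections is $\cP(X)$, and its stalk at $x$ is $\cP\langle\{x\}\rangle$.

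\begin{theorem}\label{thm:spectrum}
There is a connective sheaf of spectra $\cE_\cA$ on $X$ with $\Omega^\infty\Sigma\cE_\cA\simeq\underline\cP$, such that addition corresponds to the tensor product. Its stalk at $x$ is the spectrum which represents $E^*_{\cA(x)}$.
\end{theorem}

\begin{proof}
The sheaf $\underline\cP$ is pointed by $D$. It is connected, because all forms are locally isomorphic. Consider the shear map
\[
\underline\cP\times\underline\cP\to\underline\cP\times\underline\cP,\qquad(B,B')\mapsto(B,B\otimes_XB').
\]
On loop sheaves it is $(\alpha,\beta)\mapsto(\alpha,(\alpha\otimes\id)\circ(\id\otimes\beta))$. By Lemma~\ref{lem:aut}(a), this is an equivalence over each open set, and hence on the germs along each closed set. A map of pointed connected sheaves which is an equivalence on loop sheaves is an equivalence \cite[Lemma~7.2.2.11]{HTT}. So in each $\cP\langle Z\rangle$, multiplication by any point is an equivalence.

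Multiplication by $D$ is moreover idempotent up to homotopy, and so it is homotopic to the identity. Thus $D$ is a quasi-unit. By \cite[Sec.~5.4.4]{HA}, the nonunital $E_\infty$-structure extends in an essentially unique way to a unital one, and we have seen that it is grouplike. The iterated deloopings of $\underline\cP$ among sheaves \cite[Sec.~5.2.6]{HA} form a sheaf of spectra, which we call $\Sigma\cE_\cA$. Since $\underline\cP$ is connected, $\cE_\cA$ is connective.

By Proposition~\ref{prop:stalk}, evaluation at $x$ is an equivalence from the stalk of $\underline\cP$ to the space of the groupoid of algebras isomorphic to $D(x)$. It respects tensor products. By \cite[Lemma~3.6]{DP}, the inclusion of the isomorphisms between the $D(x)^{\otimes n}$, $n\geq1$, into the permutative category used there is an equivalence on classifying spaces. This identifies the infinite loop structure of the stalk with that of \cite{DP}.
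\end{proof}

We define $E^n_\cA(X)=\pi_{-n}\Gamma(X,\cE_\cA)$.

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:spectrum}, $E^1_\cA(X)\cong\pi_0\cP(X)=\Bun_X(D)$, and addition corresponds to the tensor product. This proves (a). The unit of the group is the idempotent $D$, so every form is $\cA$-invertible. The converse in (b) is Proposition~\ref{prop:invertible}.
\end{proof}

For a strongly self-absorbing algebra $A$, let $\mathrm{Inv}_A(X)$ be the group of isomorphism classes of all $C(X)\otimes A$-invertible $C(X)$-algebras. Give $\mathrm{Inv}_A(\mathrm{pt})$ the discrete topology.

\begin{corollary}\label{cor:Brauer}
For every compact metrizable $X$, each element of $\mathrm{Inv}_A(X)$ is locally trivial, and
\[
\mathrm{Inv}_A(X)\cong E^1_A(X)\oplus C(X,\mathrm{Inv}_A(\mathrm{pt})).
\]
\end{corollary}

\begin{proof}
Let $B$ and $B'$ be mutually inverse and let $x\in X$. Then $B\otimes B'(x)$ is invertible and has fiber $A\otimes\K$ at $x$. By Proposition~\ref{prop:invertible}, it is trivial over a closed neighborhood $V$ of $x$. Tensoring with $B(x)$ gives $B(V)\cong C(V)\otimes B(x)$. Hence passing to the fibers is a homomorphism to $C(X,\mathrm{Inv}_A(\mathrm{pt}))$. It is split by the fields which are constant on the members of a clopen partition. Its kernel consists of the locally trivial fields with fiber $A\otimes\K$.
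\end{proof}

\section{A Dixmier--Douady theory with varying fibers}

In this section $\dim X<\infty$.

\begin{proof}[Proof of Theorem B]
(a) Let $\cA$ be a unital field and let $x_j\to x$. The map $a\mapsto(a(x_j))_j$ induces a unital map $\cA(x)\to\prod\cA(x_j)/\bigoplus\cA(x_j)$. So the type is semicontinuous. The other assertions are Theorem~\ref{thm:exist} and Corollary~\ref{cor:unique}.

(b) Let $B$ have type $\nu$, and let $q\in B(V)$ be as in Fell's condition. By Theorem~\ref{thm:known}(d), $qB(V)q$ is a unital field of type $\nu|_V$. Hence $\nu$ is semicontinuous, and Corollary~\ref{cor:unique} gives $qB(V)q\cong\cA_\nu(V)$. The projection $q$ is full. The algebra $B(V)$ is stable, because its fibers are stable and $\dim V<\infty$ \cite[Prop.~3.4]{HRW}. By Brown's theorem, $B(V)\cong\cA_\nu(V)\otimes\K$.

Conversely, a form of $\cA_\nu\otimes\K$ is a continuous field of type $\nu$ which satisfies Fell's condition. So the Fell fields of type $\nu$ are exactly the forms of $\cA_\nu\otimes\K$, and Theorem A(a) classifies them.
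\end{proof}

Let $\cK_j$ be the sheaf of germs of classes in $K_j(\cA_\nu(V))$. Its stalk at $x$ is $K_j(\nu(x))$. Let $U$ be the open set where $\nu\neq\C$. A subscript $U$ on a sheaf denotes restriction to $U$ followed by extension by zero.

\begin{corollary}\label{cor:ss}
There is a convergent spectral sequence
\[
H^i(X,\pi_j\cE_{\cA_\nu})\Longrightarrow E^{i-j}_{\cA_\nu}(X),\qquad
\pi_j\cE_{\cA_\nu}\cong\begin{cases}(\cK_0)^\times_+&\text{if }j=0,\\ \cK_j&\text{if }j=1,2,\\(\cK_j)_U&\text{if }j\geq3.\end{cases}
\]
Here $(\cK_0)^\times_+$ is the multiplicative subsheaf of $\cK_0$ with stalks $K_0(\nu(x))^\times_+$.
\end{corollary}

\begin{proof}
This is the spectral sequence of the Postnikov tower, which converges since $\dim X<\infty$ \cite[7.2.1.10, 7.2.3.6]{HTT}. Evaluation at $p$ gives maps of sheaves $\pi_j\cE_{\cA_\nu}\to\cK_j$, and it suffices to identify them on stalks. For $x\in U$ use Theorem~\ref{thm:known}(d). For $x\notin U$ use that $\Aut(\K)$ is a $K(\Z,2)$ whose second homotopy group maps onto $K_2(\C)$.
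\end{proof}

\begin{example}
Suppose that the values of $\nu$ are stably finite and satisfy the UCT, and let $U_\ell$ be the set where $\nu$ absorbs $M_{\ell^\infty}$. Then $\cK_1=0$, and $\cK_0$ is the subsheaf of the constant sheaf $\Q$ with stalks $\Z[1/\ell:x\in U_\ell]$. Hence $(\cK_0)^\times_+\cong\bigoplus_\ell\Z_{U_\ell}$. If $\dim X\leq2$, we obtain
\[
\Bun_X(\cA_\nu\otimes\K)\cong\bigoplus_{\ell\text{ prime}}H^1_c(U_\ell,\Z).
\]
\end{example}

\begin{example}
Let $X$ be the closed ball of odd dimension $n\geq5$. Let $\nu$ be $\C$ on the boundary and $\ZZ$ in the interior. The nonzero terms of the spectral sequence are copies of $\Z$ at $(i,j)=(0,2)$ and at $(n,j)$ with $j\geq4$ even. The only term of total degree $1$ is at $(n,n-1)$, and there are none of total degree $0$ or $2$. So $\Bun_X(\cA_\nu\otimes\K)\cong\Z$. After tensoring with $\ZZ$, these fields are locally trivial over a contractible space, hence trivial. For constant $\nu$, in contrast, even tensoring with $\OO_\infty$ is injective on isomorphism classes \cite[Cor.~4.9]{DP}.
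\end{example}

For the known stably finite fibers, Fell's condition marks the exact range of any classification by groups.

\begin{corollary}\label{cor:regular}
Consider the semigroup, under $\otimes_X$, of isomorphism classes of separable continuous fields whose fibers are stabilizations of stably finite strongly self-absorbing algebras satisfying the UCT. Its maximal subgroups are the groups $E^1_{\cA_\nu}(X)$. Thus a field lies in a subgroup if and only if it satisfies Fell's condition.
\end{corollary}

\begin{proof}
Let $E$ be an idempotent, and choose an isomorphism $\mu\colon E\otimes_XE\to E$. Identify each $K_0(E(v))$ with a subring of $\Q$. Then $[\mu_v(q\otimes q')]=c_v[q][q']$ for some positive unit $c_v$. Given $x$, choose a projection $q\in E(x)$ of class $c_x^{-1}$. By cancellation, $\mu_x(q\otimes q)\sim q$.

Lift $q$ and this equivalence to a closed neighborhood $V$ on which $q$ does not vanish. For $v\in V$ we have $c_v[q(v)]^2=[q(v)]>0$, so $[q(v)]$ is a unit. Thus $E$ satisfies Fell's condition. It is an idempotent form of some $\cA_\nu\otimes\K$, and hence $E\cong\cA_\nu\otimes\K$. By Theorem A(b), the maximal subgroup containing $E$ is $E^1_{\cA_\nu}(X)$.
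\end{proof}

\section{The necessity of strong self-absorption}\label{sec:converse}

In this section $\otimes$ is the minimal tensor product, and $A\neq0$ is a separable unital C*-algebra with $A\otimes A\cong A$. We put $B=A\otimes A$ and let $\sigma\in\Aut(B)$ be the flip. We use the following results.

\begin{theorem}\label{thm:inputs}
\begin{itemize}
\item[(a)] If the flip of a separable unital C*-algebra is approximately inner, then its infinite tensor power is strongly self-absorbing \cite[Prop.~1.9]{TW}.
\item[(b)] The infinite minimal tensor power of a nonzero separable unital C*-algebra without characters absorbs $\ZZ$ \cite{OAI}.
\item[(c)] There is a unital embedding $C[0,1]\to\ZZ$ along which the trace restricts to Lebesgue measure \cite[Thm.~2.1]{RordamZ}.
\item[(d)] Two unital embeddings $C(S^2)\to\ZZ$ which agree on the trace are approximately unitarily equivalent \cite{Matui}.
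\end{itemize}
\end{theorem}

The classification in \cite{Matui} is by the $KL$-class, the trace and a determinant. In case (d) the trace determines the other two, since $K_0(C(S^2))$ is free, $K_1(C(S^2))=0$, and the trace is injective on $K_0(\ZZ)$.

Two kinds of unital fields with fibers $A$ will serve as tests. The first is the mapping cylinder of a unital embedding $\varphi\colon A_0\to A_1$ between algebras isomorphic to $A$. The second is a locally trivial field over $\RP$. They are
\begin{align*}
M_\varphi&=\{f\in C([0,1],A_1):f(0)\in\varphi(A_0)\},\\
T_\sigma&=\{f\in C(S^2,B):f(-y)=\sigma(f(y))\}.
\end{align*}

\begin{lemma}\label{lem:cylinder}
If $M_\varphi\otimes\K$ is trivial, there is a continuous path $(\varphi_t)_{t\in[0,1]}$ with $\varphi_0=\varphi$ such that $\varphi_t$ is an isomorphism for $t>0$.
\end{lemma}

\begin{proof}
The field $M_\varphi$ is a corner of $C([0,1],A\otimes\K)$. A projection in this algebra is unitarily equivalent to a constant one. So there is an isomorphism of fields $\Theta\colon C([0,1],A_0)\to M_\varphi$. Take $\varphi_t=\Theta_t\circ\Theta_0^{-1}\circ\varphi$.
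\end{proof}

\begin{lemma}\label{lem:test}
If $\Fell_X(A)$ is a group for $X=[0,1]$ and $X=\RP$, then $T_\sigma\otimes\K$ and all the fields $M_\varphi\otimes\K$ are trivial.
\end{lemma}

\begin{proof}
The trivial field is idempotent, so it is the unit of the group. The fiberwise tensor product of $M_\varphi$ and $M_{\varphi'}$ is $M_{\varphi\otimes\varphi'}$. For $\iota\colon A\to A\otimes A$, the map $\iota\otimes\iota$ agrees with $\iota$ up to isomorphisms of source and target, because $A\otimes A\cong A$. So $M_\iota\otimes\K$ is idempotent and therefore trivial. Lemmas~\ref{lem:cylinder} and~\ref{lem:power} give $A\cong A^{\otimes\infty}$.

It follows that $M_{\varphi^{\otimes\infty}}\otimes\K$ lies in the group. It is unchanged by tensoring with $M_\varphi\otimes\K$, so the latter is the unit. The same argument applies to $T_\sigma$, using the field defined by the involution $\sigma^{\otimes\infty}$ of $B^{\otimes\infty}$.
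\end{proof}

\begin{proposition}\label{prop:converse}
If $T_\sigma\otimes\K$ and all the fields $M_\varphi\otimes\K$ are trivial, then $A$ is strongly self-absorbing.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cylinder} and~\ref{lem:power}, $A\cong A^{\otimes\infty}$. By Theorem~\ref{thm:inputs}(a), it suffices to show that $\sigma$ is approximately inner. We use the following observation, which is familiar from the theory of existentially closed algebras \cite{FGHS}.
\begin{itemize}
\item[($*$)] Let $\varphi\colon B\to C$ be a unital embedding with $C\cong A$. If $\varphi\circ\sigma$ is approximately unitarily equivalent to $\varphi$, then $\sigma$ is approximately inner.
\end{itemize}
Indeed, given a finite set $F\subset B$ and $\ep>0$, choose a unitary $u$ with $\|u\varphi(b)u^*-\varphi(\sigma(b))\|<\ep$ for $b\in F$. By Lemma~\ref{lem:cylinder}, the same inequalities hold for an isomorphism $\varphi_t$. Then $\varphi_t^{-1}(u)$ implements $\sigma$ on $F$ up to $\ep$.

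Let $\Theta\colon T_\sigma\otimes\K\to C(\RP,A\otimes\K)$ be a trivialization. The formula $\Phi_y(f(y))=\Theta(f\otimes e)([y])$ defines a continuous family $(\Phi_y)_{y\in S^2}$ of isomorphisms from $B$ onto corners of $A\otimes\K$, and
\begin{equation}\label{eq:equivariant}
\Phi_{-y}=\Phi_y\circ\sigma .
\end{equation}

\emph{Case 1: $A$ has no characters.} By Theorem~\ref{thm:inputs}(b), $A\cong\ZZ\otimes A$. Choose a continuous surjection $c\colon[0,1]\to S^2$ with $c(t+\frac12)=-c(t)$ for $t\leq\frac12$. Let $\eta\colon C(S^2)\to\ZZ$ be the composition of $c^*$ with the embedding in Theorem~\ref{thm:inputs}(c). The resulting measure on $S^2$ is invariant under the antipodal map. By Theorem~\ref{thm:inputs}(d), $\eta$ is approximately unitarily equivalent to its composition with the antipodal map.

Regard $\Phi$ as a map $B\to C(S^2)\otimes A\otimes\K$, and put
\[
\varphi=(\eta\otimes\id)\circ\Phi\colon B\to\ZZ\otimes A\otimes\K .
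\]
This map is injective. By \eqref{eq:equivariant}, it is approximately unitarily equivalent to $\varphi\circ\sigma$ through multiplier unitaries. These asymptotically commute with $\varphi(1)$, so they can be replaced by unitaries in the corner $C$ defined by $\varphi(1)$. Since $\eta$ factors through $C[0,1]$, the projection $\varphi(1)$ is homotopic to $1\otimes\Phi_{c(0)}(1)$. Hence $C\cong\ZZ\otimes B\cong A$, and ($*$) applies.

\emph{Case 2: $A$ has a character $\chi$.} We show that $A=\C$. Let $(y_s)_{s\in[0,1]}$ be a path in $S^2$ with $y_1=-y_0$. Choose a path of unitaries $v_s$ in the unitization of $A\otimes\K$ with $v_1=1$ and $v_s\Phi_{y_s}(1)v_s^*=\Phi_{y_1}(1)$. The automorphisms $\beta_s=\Phi_{y_1}^{-1}\circ\Ad(v_s)\circ\Phi_{y_s}$ of $B$ satisfy $\beta_1=\id$. By \eqref{eq:equivariant}, $\beta_0=\Ad(u)\circ\sigma$ for some unitary $u\in B$. Thus
\[
h_s(a)=(\id\otimes\chi)\big(\beta_s(a\otimes1)\big)
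\]
is a path of unital endomorphisms of $A$ with $h_0=\chi(\cdot)1$ and $h_1=\id$.

Suppose first that $A$ is not commutative. Then it contains an element of norm one and square zero. By the universal property of the cone over $M_2$, there is a unital $*$-homomorphism
\[
\rho\colon E=\{f\in C([0,1],M_2):f(0)\in\C1\}\to A
\]
which sends the function $s\mapsto se_{12}$ to this element. Since its norm is one, evaluation at $1$ factors through $\rho(E)$. Define $\varphi'\colon B\to E\otimes B$ by
\[
\varphi'(b)(s)=\mathrm{diag}\big((h_s\otimes h_s)(b),\,(h_s\otimes h_s)(\sigma(b))\big).
\]
Its value at $s=0$ is scalar. Conjugate $\varphi'$ by a unitary of $E$ which equals $e_{12}+e_{21}$ outside a small neighborhood of $0$. This shows that $\varphi'$ is approximately unitarily equivalent to $\varphi'\circ\sigma$. The map $(\rho\otimes\id)\circ\varphi'\colon B\to A\otimes B$ is injective, as one sees at $s=1$. By ($*$), $\sigma$ is approximately inner. Applying $\id\otimes\chi$ to the relation $\sigma(1\otimes a)=a\otimes1$, we find that each $a\in A$ is a limit of unitary conjugates of $\chi(a)1$. So $A=\C$, a contradiction.

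Finally, suppose that $A=C(Y)$, where $Y$ has more than one point. The path $h_s$ gives a homotopy $H_s\colon Y\to Y$ from a constant map with value $z_0$ to the identity. Choose a continuous function $g\colon Y\to[-1,1]$ and points $z_\pm$ with $g(z_\pm)=\pm1$. Define a surjection
\[
f\colon Y\times Y\to Y,\qquad f(z,z')=H_{|g(z')|}(z).
\]
By Lemma~\ref{lem:cylinder}, $f$ is the uniform limit as $t\to0$ of a continuous path of homeomorphisms $f_t$.

Fix $z\neq z_0$ and a closed neighborhood $V$ of $z$ which avoids $z_0$. As $f$ maps the compact set $Y\times g^{-1}(0)$ to $z_0$, there is $t_0>0$ such that $f_t(Y\times g^{-1}(0))$ misses $V$ for $t\leq t_0$. So
\[
(v,t)\mapsto\operatorname{sign}g\big(\mathrm{pr}_2(f_t^{-1}(v))\big)
\]
is a continuous map $V\times(0,t_0]\to\{\pm1\}$. It is independent of $t$, and hence constant on $V'\times(0,t_0]$ for some neighborhood $V'$ of $z$. But for small $t$ both points $f_t(z,z_\pm)$ lie in $V'$, and they give opposite signs. This contradiction shows that $A=\C$.
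\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B and Theorem~\ref{thm:known}(d), (i) implies (ii) and (iv). Clearly (ii) implies (iii). Condition (iv) implies the hypothesis of Proposition~\ref{prop:converse}, and so does (iii) by Lemma~\ref{lem:test}. That proposition gives (i).
\end{proof}

\begin{remark}
Fields which are not locally trivial are essential in Theorem C. Let $Q$ be the Hilbert cube and $A=C(Q)$. Then $A\otimes A\cong A$ and
\[
\Aut(A\otimes\K)=C(Q,\Aut(\K))\rtimes\mathrm{Homeo}(Q).
\]
Both $Q$ and $\mathrm{Homeo}(Q)$ are contractible \cite{Renz}, so the inclusion of $\Aut(\K)$ in this group is a homotopy equivalence. The locally trivial fields with fiber $A\otimes\K$ therefore form the group $\check H^3(X,\Z)$, although $A$ is not strongly self-absorbing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} E.~Blanchard and E.~Kirchberg. Global Glimm halving for $C^*$-bundles. \emph{J. Operator Theory}, 52:385--420, 2004.

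\bibitem{Brown} L.~G. Brown. Stable isomorphism of hereditary subalgebras of $C^*$-algebras. \emph{Pacific J. Math.}, 71:335--348, 1977.

\bibitem{Dad} M.~Dadarlat. Fiberwise $KK$-equivalence of continuous fields of $C^*$-algebras. \emph{J. K-Theory}, 3:205--219, 2009.

\bibitem{DMP} M.~Dadarlat, J.~E. McClure, and U.~Pennig. Computing cohomology groups that classify bundles of strongly self-absorbing $C^*$-algebras. arXiv:2302.08028.

\bibitem{DP} M.~Dadarlat and U.~Pennig. A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras. \emph{J. Reine Angew. Math.}, 718:153--181, 2016. arXiv:1302.4468.

\bibitem{DPBrauer} M.~Dadarlat and U.~Pennig. A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras II: the Brauer group. \emph{J. Noncommut. Geom.}, 9:1137--1154, 2015.

\bibitem{DPunits} M.~Dadarlat and U.~Pennig. Unit spectra of $K$-theory from strongly self-absorbing $C^*$-algebras. \emph{Algebr. Geom. Topol.}, 15:137--168, 2015.

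\bibitem{DPgraded} M.~Dadarlat and U.~Pennig. Bundles of strongly self-absorbing $C^*$-algebras with a Clifford grading. arXiv:2210.16360.

\bibitem{DW} M.~Dadarlat and W.~Winter. Trivialization of $C(X)$-algebras with strongly self-absorbing fibres. \emph{Bull. Soc. Math. France}, 136:575--606, 2008.

\bibitem{DWKK} M.~Dadarlat and W.~Winter. On the $KK$-theory of strongly self-absorbing $C^*$-algebras. \emph{Math. Scand.}, 104:95--107, 2009.

\bibitem{DD} J.~Dixmier and A.~Douady. Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres. \emph{Bull. Soc. Math. France}, 91:227--284, 1963.

\bibitem{EP} D.~E. Evans and U.~Pennig. Equivariant higher Dixmier--Douady theory for circle actions on UHF-algebras. \emph{Adv. Math.}, 410, 2022.

\bibitem{FGHS} I.~Farah, I.~Goldbring, B.~Hart, and D.~Sherman. Existentially closed $\mathrm{II}_1$ factors. \emph{Fund. Math.}, 233:173--196, 2016.

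\bibitem{FHRT} I.~Farah, B.~Hart, M.~R{\o}rdam, and A.~Tikuisis. Relative commutants of strongly self-absorbing $C^*$-algebras. \emph{Selecta Math.}, 23:363--387, 2017.

\bibitem{FTT} I.~Farah, A.~S. Toms, and A.~T\"ornquist. Turbulence, orbit equivalence, and the classification of nuclear $C^*$-algebras. \emph{J. Reine Angew. Math.}, 688:101--146, 2014.

\bibitem{HRW} I.~Hirshberg, M.~R{\o}rdam, and W.~Winter. $C_0(X)$-algebras, stability and strongly self-absorbing $C^*$-algebras. \emph{Math. Ann.}, 339:695--732, 2007.

\bibitem{Kamikawa} H.~Kamikawa. The homotopy groups of the equivariant automorphism group of Kirchberg algebras with compact group actions and equivariant Dadarlat--Pennig theory. arXiv:2606.09212.

\bibitem{Kirchberg} E.~Kirchberg. Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren. In \emph{$C^*$-algebras (M\"unster, 1999)}, pages 92--141. Springer, 2000.

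\bibitem{HTT} J.~Lurie. \emph{Higher topos theory}, volume 170 of \emph{Annals of Mathematics Studies}. Princeton University Press, 2009.

\bibitem{HA} J.~Lurie. \emph{Higher algebra}. Version of September 2017.

\bibitem{Matui} H.~Matui. Classification of homomorphisms into simple $\mathcal Z$-stable $C^*$-algebras. \emph{J. Funct. Anal.}, 260:797--831, 2011.

\bibitem{Michael} E.~Michael. Continuous selections II. \emph{Ann. of Math.}, 64:562--580, 1956.

\bibitem{OAI} OpenAI. The Kirchberg--R{\o}rdam character criterion. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Renz} P.~L. Renz. The contractibility of the homeomorphism group of some product spaces by Wong's method. \emph{Math. Scand.}, 28:182--188, 1971.

\bibitem{RordamBook} M.~R{\o}rdam. \emph{Classification of nuclear, simple $C^*$-algebras}, volume 126 of \emph{Encyclopaedia Math. Sci.} Springer, 2002.

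\bibitem{RordamZ} M.~R{\o}rdam. The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras. \emph{Internat. J. Math.}, 15:1065--1084, 2004.

\bibitem{TWW} A.~Tikuisis, S.~White, and W.~Winter. Quasidiagonality of nuclear $C^*$-algebras. \emph{Ann. of Math.}, 185:229--284, 2017.

\bibitem{TW} A.~S. Toms and W.~Winter. Strongly self-absorbing $C^*$-algebras. \emph{Trans. Amer. Math. Soc.}, 359:3999--4029, 2007.

\bibitem{Winter} W.~Winter. Strongly self-absorbing $C^*$-algebras are $\mathcal Z$-stable. \emph{J. Noncommut. Geom.}, 5:253--264, 2011.

\end{thebibliography}

\end{document}
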